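\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\st{\mathrm{s}}
\def\dd{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}

\title[Mean field limit with adaptive strength]{A short proof of the mean field limit for alignment dynamics with adaptive communication strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\st$-model is an alignment system of Cucker-Smale type in which the communication strength is carried by the averaged velocity of the flock. Shvydkoy and Teolis [arXiv:2409.02409] derived its kinetic description from a system of agents coupled to a continuum field. We give a short, self-contained proof of their mean field theorem. One comparison inequality yields the well-posedness of the agent based model, the well-posedness of the kinetic model, and the convergence of the former to the latter at a linear rate. The proof needs no regularization, no passage to the limit in the equations, and no bound on the deformation of the phase space flow. The velocities of the agents need not be bounded uniformly in their number.
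\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an alignment model each agent steers toward an average of the velocities around it, at a rate called the communication strength. Cucker and Smale \cite{CS} take this rate to be a mollified density. Motsch and Tadmor \cite{MT} normalize it to a constant, so that a light cluster is not stalled by a heavy one far away. The normalization destroys a conservation law on which the one-dimensional regularity theory rests \cite{CCTT}. The $\st$-model, proposed in \cite{S-EA} and studied at the macroscopic level in \cite{ST1}, recovers that law by treating the strength as an unknown.

Shvydkoy and Teolis \cite{ST2} formulated the microscopic and mesoscopic versions of this model and proved the mean field limit that connects them. The aim of this note is to simplify the proof of that theorem. The hydrodynamic limits and the relaxation theorem of \cite{ST2} are separate results and are not discussed here.

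\subsection{Averaging protocols and the $\st$-model}
A flock is described by a compactly supported probability measure $\nu$ on the phase space $\T^n\times\R^n$. If $\rho$ is its spatial marginal, the averaged velocity is
\begin{equation}\label{e:b}
b[\nu](x)=\int \Phi_\rho(x,y)\,w \dd\nu(y,w).
\end{equation}
This is the field denoted by $[\mathbf{u}]_\rho$ in \cite{ST2}. The kernel $\Phi_\rho$ is subject to the assumptions listed in Section~\ref{s:notation}. The main example is the Favre kernel $\Phi_\rho(x,y)=\phi(x-y)/(\rho\ast\phi)(x)$ with smooth $\phi>0$.

The strength $\st$ solves the continuity equation with velocity \eqref{e:b}. It is nonnegative by the definition of the model, see \cite[(SM)]{ST2}. Since its equation is linear in $\st$, we absorb the coupling constant $\lambda>0$ of \cite{ST2} into $\st$.

\subsection{From the microscopic to the mesoscopic description}
Agents with masses $m_i>0$, $\sum_{i=1}^N m_i=1$, evolve according to
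\begin{equation}\label{e:micro}
\begin{cases}
\dot x_i=v_i,\\
\dot v_i=\st^N(x_i)\big(b[\mu^N_t](x_i)-v_i\big),\\
\partial_t\st^N+\nabla_x\cdot(\st^N b[\mu^N_t])=0,
\end{cases}
\qquad \mu^N_t=\sum_{i=1}^N m_i\,\delta_{(x_i(t),v_i(t))}.
\end{equation}

\begin{theorem}\label{t:micro}
For any initial positions and velocities and any $0\le \st_0\in C^\infty(\T^n)$, the system \eqref{e:micro} has exactly one global solution with $\st^N(0)=\st_0$.
\end{theorem}

The kinetic system, with the sign of the force as in \cite[Definition 4.1]{ST2}, is
\begin{equation}\label{e:kin}
\begin{cases}
\partial_t\mu+v\cdot\nabla_x\mu+\nabla_v\cdot\big(\st\,(b[\mu_t]-v)\,\mu\big)=0,\\
\partial_t\st+\nabla_x\cdot(\st\, b[\mu_t])=0.
\end{cases}
\end{equation}
Let $K_R=\T^n\times\{|v|\le R\}$. The main result is \cite[Theorem 1.3]{ST2}, which we state with a rate.

\begin{theorem}[Mean field limit]\label{t:main}
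Let $T,R>0$, $\mu_0\in\cP(K_R)$ and $0\le\st_0\in C^\infty(\T^n)$. Then \eqref{e:kin} has a unique weak solution
\[
(\mu,\st)\in C_{w^*}([0,T];\cP(K_R))\times C([0,T];C^0(\T^n))
\]
with these data, and $\st\in C^1([0,T];C^k(\T^n))$ for all $k\ge0$.

Moreover, there are constants $\varepsilon_0>0$ and $M,M_0,M_1,\dots$ with the following property. Every solution of \eqref{e:micro} with $\st^N(0)=\st_0$, initial agents anywhere in $\T^n\times\R^n$, and $W_1(\mu_0^N,\mu_0)<\varepsilon_0$ satisfies
\begin{enumerate}
\item[(i)] $\sup_{t\le T}W_1(\mu^N_t,\mu_t)\le M\,W_1(\mu^N_0,\mu_0)$,
\item[(ii)] $\sup_{t\le T}\|\st^N(t)-\st(t)\|_{C^k}\le M_k\,W_1(\mu^N_0,\mu_0)$ for all $k\ge0$.
\end{enumerate}
In particular, both left-hand sides tend to zero if $W_1(\mu_0^N,\mu_0)\to0$.
\end{theorem}

The proof in \cite{ST2} has three stages. First, \eqref{e:micro} is solved by vanishing viscosity, Sobolev energy estimates and the Aubin-Lions lemma. Next, two solutions are compared by means of bounds on the deformation tensor and on the bounded Lipschitz distance between their momenta. Finally, the kinetic solution is obtained as a limit of empirical measures, and the limit is shown to solve the equations.

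Here we compare the motions driven by two \emph{prescribed} curves of measures, which need not solve anything. Once the curve is prescribed, the equation for $\st$ is linear with smooth coefficients and is solved by a formula. The comparison, Lemma~\ref{l:key}, then replaces all three stages. With equal initial data it is a contraction estimate, which constructs atomic and general solutions at once. Applied to two solutions it gives the limit.

The comparison requires a bound on the velocity support of only one of the two flocks. This is needed because $W_1(\mu^N_0,\mu_0)\to0$ allows, for example, an agent of mass $1/N$ and speed $\sqrt N$. The stability constants in \cite[Section 4]{ST2} depend on a radius that contains both supports.

The method is classical. The fixed point on curves of measures goes back to Braun and Hepp \cite{BH} and Neunzert \cite{N}, and the transport of a coupling to Dobrushin \cite{D}; see \cite{G} for an exposition. For Cucker-Smale dynamics the limit is due to Ha and Liu \cite{HL}, and the treatment closest to ours is that of Ca\~nizo, Carrillo and Rosado \cite{CCR}. Natalini and Paul \cite{NP} consider agents coupled to a diffusing field, and Ha and Wang \cite{HW} allow exponential velocity tails in the Cucker-Smale case. Placing the stronger hypothesis on one solution only is the usual device of weak-strong stability, as in \cite{H}. These works do not cover a transported strength, and we use none of their results. The estimates of Section~\ref{s:reg} are one-sided versions of the inheritance lemmas in \cite[Section 2]{ST2}, and we prove them in full.

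\subsection{Outline}
Section~\ref{s:reg} estimates the velocity and the strength generated by a prescribed curve. Section~\ref{s:wp} proves the comparison lemma and deduces the well-posedness of both systems. Section~\ref{s:mf} completes the proof of Theorem~\ref{t:main}.

\subsection{Assumptions and Notation}\label{s:notation}
The hypotheses on the kernel are those of \cite{ST2}. For all $\rho,\rho'\in\cP(\T^n)$ and $k\ge0$,
\begin{gather}
\Phi_\rho\ge0,\qquad \int_{\T^n}\Phi_\rho(x,y)\dd\rho(y)=1,\tag{$\Phi$0}\label{P0}\\
\|\Phi_\rho\|_{C^k(\T^n\times\T^n)}\le C_k,\tag{$\Phi$1}\label{P1}\\
\|\Phi_{\rho'}-\Phi_\rho\|_{C^k(\T^n\times\T^n)}\le C_kW_1(\rho,\rho').\tag{$\Phi$2}\label{P2}
\end{gather}

We write $z=(x,v)$, and $|z-z'|$ for the distance in $\T^n\times\R^n$. We use $W_1$ in the form
\[
W_1(\nu,\nu')=\inf_\gamma\int|z-z'|\dd\gamma(z,z'),
\]
where $\gamma$ runs over the couplings of $\nu$ and $\nu'$. By Kantorovich-Rubinstein duality this equals the supremum of $\int g\dd(\nu'-\nu)$ over $1$-Lipschitz $g$. On $\cP(K_R)$ it is a complete metric that induces weak$^*$ convergence; see \cite[Chapters 1 and 7]{V} for both facts. Hence
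\[
\cX_R:=C_{w^*}([0,T];\cP(K_R))
\]
is complete in the metric $\sup_tW_1$. We also set $J(\nu)=\int|v|\dd\nu$.

Both equations in \eqref{e:kin} have the form $\partial_t m+\nabla\cdot(am)=0$. A weak$^*$ continuous curve of finite signed measures $m_t$, supported in a fixed compact set, is a \emph{weak solution} if
\begin{equation}\label{e:weak}
\int g(t)\dd m_t-\int g(0)\dd m_0=\int_0^t\!\!\int(\partial_\tau g+a\cdot\nabla g)\dd m_\tau\dd\tau
\end{equation}
for all smooth $g$ and all $t\le T$. In \cite{ST2} the strength is required to be a strong solution, so our uniqueness class contains the one used there.

We recall the method of characteristics. Suppose that $a$ and $\nabla a$ are continuous and that $a$ has a global flow $\Psi_{t,\tau}$. Then
\begin{equation}\label{e:lin}
m \text{ is a weak solution}\quad\Longleftrightarrow\quad m_t=(\Psi_{t,0})_\#m_0\ \text{ for all } t.
\end{equation}
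The implication $\Leftarrow$ is the chain rule. For $\Rightarrow$, note that \eqref{e:weak} extends to $g\in C^1$ by approximation. Take $g(\tau)=h\circ\Psi_{t,\tau}$ with $h$ smooth. The right-hand side of \eqref{e:weak} vanishes, which gives $\int h\dd m_t=\int h\circ\Psi_{t,0}\dd m_0$.

The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $n$, $R$, $T$, $\st_0$, the constants in \eqref{P1}--\eqref{P2}, and the order $k$ of the norms involved.

\section{Regularity of the Averaged Velocity and the Strength}\label{s:reg}

We begin with the dependence of the averaged velocity on the measure.

\begin{lemma}[Averaged velocity]\label{l:b}
Let $\nu\in\cP(K_R)$, and let $\nu'$ be any compactly supported probability measure on $\T^n\times\R^n$. Then for all $k\ge0$,
\[
\|b[\nu]\|_\infty\le R,\qquad \|b[\nu']\|_{C^k}\lesssim J(\nu'),\qquad \|b[\nu']-b[\nu]\|_{C^k}\lesssim W_1(\nu,\nu').
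\]
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{P0} and \eqref{P1}. For the third, let $\gamma$ be a coupling of $\nu$ and $\nu'$, in the variables $(y,w)$ and $(y',w')$. Then
\[
b[\nu'](x)-b[\nu](x)=\int\Big(\Phi_{\rho'}(x,y')(w'-w)+\big(\Phi_{\rho'}(x,y')-\Phi_\rho(x,y)\big)w\Big)\dd\gamma.
\]
Here $|w|\le R$. By \eqref{P1} and \eqref{P2}, the $C^k$ norm in $x$ of the integrand is
\[
\lesssim|w'-w|+|y'-y|+W_1(\rho,\rho').
\]
Integrate, minimize over $\gamma$, and use $W_1(\rho,\rho')\le W_1(\nu,\nu')$.
\end{proof}

Now prescribe a curve $\nu\in\cX_R$ and put $b(t)=b[\nu_t]$. By Lemma~\ref{l:b}, $b\in C([0,T];C^k)$ for every $k$, so its flow $Y_t$ consists of smooth diffeomorphisms of $\T^n$. By \eqref{e:lin}, the only weak solution of $\partial_t\st+\nabla\cdot(\st b)=0$ with initial value $\st_0$ is
\begin{equation}\label{e:s}
\st(t,Y_t(x))=\frac{\st_0(x)}{\det\nabla Y_t(x)}.
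\end{equation}
We call this function $\st[\nu]$. It is nonnegative and belongs to $C^1([0,T];C^k)$ for every $k$.

We will compare two curves under the following hypothesis, in which $R'>0$ and $T_*\in(0,T]$ are arbitrary:
\begin{equation}\label{H}\tag{H}
\nu\in\cX_R,\qquad \nu'\in\cX_{R'},\qquad J(\nu'_t)\le R+1\ \text{ for } t\le T_*.
\end{equation}
Objects built from $\nu'$ carry a prime, and $\omega(t)=W_1(\nu_t,\nu'_t)$. No constant below depends on $R'$ or $T_*$. Under \eqref{H}, Lemma~\ref{l:b} gives
\begin{equation}\label{e:bb}
\|b(t)\|_{C^k}+\|b'(t)\|_{C^k}\lesssim1,\qquad \|b'(t)-b(t)\|_{C^k}\lesssim\omega(t),\qquad t\le T_*.
\end{equation}

\begin{lemma}[Strength]\label{l:s}
Assume \eqref{H}, and let $\st=\st[\nu]$, $\st'=\st[\nu']$. Then for all $k\ge0$ and $t\le T_*$,
\[
\|\st(t)\|_{C^k}+\|\st'(t)\|_{C^k}\lesssim1,\qquad \|\st'(t)-\st(t)\|_{C^k}\lesssim\int_0^t\omega\dd\tau.
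\]
\end{lemma}

\begin{proof}
Let $\sigma\in C^1([0,T];C^{k+1})$ and set $h=\partial_t\sigma+\nabla\cdot(\sigma b')$. For $|\alpha|\le k$, the Leibniz rule and \eqref{e:bb} give
\[
|(\partial_t+b'\cdot\nabla)\partial^\alpha\sigma|\lesssim\|\sigma\|_{C^k}+\|h\|_{C^k}.
\]
Integrating along the trajectories of $b'$ and applying Gr\"onwall's lemma, we get
\begin{equation}\label{e:transport}
\|\sigma(t)\|_{C^k}\lesssim\|\sigma(0)\|_{C^k}+\int_0^t\|h\|_{C^k}\dd\tau.
\end{equation}
For $\sigma=\st'$ we have $h=0$, which bounds $\st'$. The choice $\nu'=\nu$ satisfies \eqref{H}, so this bounds $\st$ as well. For $\sigma=\st'-\st$ we have $\sigma(0)=0$ and $h=-\nabla\cdot(\st\,(b'-b))$. Hence $\|h\|_{C^k}\lesssim\|\st\|_{C^{k+1}}\|b'-b\|_{C^{k+1}}\lesssim\omega$, and \eqref{e:transport} gives the second bound.
\end{proof}

\section{Well-posedness of the Kinetic and Agent Based Models}\label{s:wp}

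Given $\nu\in\cX_R$, with $b$ and $\st=\st[\nu]$ as above, let $Z_t=(X,V)$ be the flow of
\begin{equation}\label{e:char}
\dot X=V,\qquad \dot V=\st(t,X)\big(b(t,X)-V\big).
\end{equation}
The flow is global because the right-hand side is smooth in $(X,V)$ and grows at most linearly. Since $\st\ge0$ and $2b\cdot V\le R^2+|V|^2$, we have
\[
\ddt\big(|V|^2-R^2\big)\le-\st(t,X)\big(|V|^2-R^2\big).
\]
Thus $Z_t$ maps $K_R$ into itself, and likewise its interior. For $\mu_0\in\cP(K_R)$ we can therefore define a curve $\Gamma(\mu_0,\nu)\in\cX_R$ by
\[
\Gamma(\mu_0,\nu)_t=(Z_t)_\#\mu_0.
\]
Apply \eqref{e:lin} to the second equation of \eqref{e:kin} and then to the first. This shows that a pair $(\mu,\st)$ with $\mu\in\cX_R$ is a weak solution with data $(\mu_0,\st_0)$ if and only if
\begin{equation}\label{e:fix}
\st=\st[\mu]\qquad\text{and}\qquad\mu=\Gamma(\mu_0,\mu).
\end{equation}

\begin{lemma}[Comparison]\label{l:key}
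There is a constant $1\le L\lesssim1$ such that, under \eqref{H}, for all $\mu_0\in\cP(K_R)$, $\mu_0'\in\cP(K_{R'})$ and $t\le T_*$,
\begin{equation}\label{e:key}
W_1\big(\Gamma(\mu_0,\nu)_t,\Gamma(\mu'_0,\nu')_t\big)\le L\,W_1(\mu_0,\mu_0')+L\int_0^tW_1(\nu_\tau,\nu'_\tau)\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
Take $z\in K_R$ and $z'\in K_{R'}$. Write $(X,V)=Z_t(z)$, $(X',V')=Z'_t(z')$ and $D=|X'-X|+|V'-V|$. We split the difference of the forces so that $V'$ appears only through $V'-V$:
\[
\dot V'-\dot V=\st'(X')\big(b'(X')-b(X)-(V'-V)\big)+\big(\st'(X')-\st(X)\big)\big(b(X)-V\big).
\]
We have $|b(X)-V|\le2R$. By \eqref{e:bb} and Lemma~\ref{l:s}, we also have $|\st'(X')|\lesssim1$ and
\[
|b'(X')-b(X)|\lesssim D+\omega(t),\qquad |\st'(X')-\st(X)|\lesssim D+\int_0^t\omega\dd\tau.
\]
Together with $\dot X'-\dot X=V'-V$, this gives $D(t)\lesssim|z'-z|+\int_0^t(D+\omega)\dd\tau$. By Gr\"onwall's lemma,
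\[
|Z'_t(z')-Z_t(z)|\le D(t)\lesssim|z'-z|+\int_0^t\omega\dd\tau.
\]
If $\gamma$ couples $\mu_0$ and $\mu_0'$, then its image under $(z,z')\mapsto(Z_t(z),Z'_t(z'))$ couples the two measures on the left of \eqref{e:key}. Integrate the last inequality against $\gamma$ and minimize over $\gamma$.
\end{proof}

\begin{proof}[Proof of existence and uniqueness in Theorem~\ref{t:main}]
Any two curves in $\cX_R$ satisfy \eqref{H} with $T_*=T$. By \eqref{e:key} with $\mu_0'=\mu_0$, the map $\nu\mapsto\Gamma(\mu_0,\nu)$ contracts the complete metric
\[
\sup_{t\le T}e^{-2Lt}\,W_1(\nu_t,\nu'_t)
\]
on $\cX_R$ by a factor $1/2$. So \eqref{e:fix} has exactly one solution. The regularity of $\st$ was noted after \eqref{e:s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:micro}]
Fix $T$, and choose $R$ so that $K_R$ contains the initial agents $z_i^0$. Let $(\mu^N,\st^N)$ solve \eqref{e:fix} with datum $\mu_0^N$, and let $Z_t$ be its flow. Then $\mu^N_t=\sum_i m_i\delta_{Z_t(z_i^0)}$, so \eqref{e:char} says that the trajectories $Z_t(z_i^0)$ and the strength $\st^N$ solve \eqref{e:micro}.

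Conversely, any solution of \eqref{e:micro} on $[0,T]$ stays in some $K_{R'}$ with $R'\ge R$. By the chain rule it defines a weak solution of \eqref{e:kin}. Uniqueness in $\cX_{R'}\supset\cX_R$ shows that this solution is $(\mu^N,\st^N)$, and then \eqref{e:char} determines the trajectories. Since $T$ is arbitrary, the solution is global.
\end{proof}

\begin{remark}
This section uses Lemma~\ref{l:s} only for the $C^1$ bound on $\st$ and the $C^0$ bounds on $\st'$ and $\st'-\st$. Their proof is valid for $0\le\st_0\in C^2$. If $\st_0\in H^m$ with $m>n/2+2$, then $\st_0\in C^2$, and \eqref{e:s} gives $\st\in C([0,T];H^m)$. So the same argument proves the Sobolev version of Theorem~\ref{t:micro}, which is \cite[Theorem 1.2]{ST2}.
\end{remark}

\section{Mean Field Limit}\label{s:mf}

It remains to apply the comparison lemma to the kinetic solution and the empirical measure.

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)} in Theorem~\ref{t:main}]
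Set $M=Le^{LT}$ and $\varepsilon_0=1/M$. Take $\nu=\mu\in\cX_R$ and $\nu'=\mu^N$, which lies in $\cX_{R'}$ for some $R'$ depending on $N$. The function $\omega(t)=W_1(\mu_t,\mu^N_t)$ is continuous and $\omega(0)<\varepsilon_0\le1$. Let $T_*\in(0,T]$ be the largest time such that $\omega\le1$ on $[0,T_*]$. Since $|v|$ is $1$-Lipschitz,
\[
J(\mu_t^N)\le J(\mu_t)+\omega(t)\le R+1,\qquad t\le T_*,
\]
so \eqref{H} holds. Both curves satisfy \eqref{e:fix} with their own data, and \eqref{e:key} becomes
\[
\omega(t)\le L\,\omega(0)+L\int_0^t\omega\dd\tau,\qquad t\le T_*.
\]
By Gr\"onwall's lemma, $\omega(t)\le M\omega(0)<1$ on $[0,T_*]$. Continuity forces $T_*=T$, and this proves (i). Finally, Lemma~\ref{l:s} gives
\[
\sup_{t\le T}\|\st^N(t)-\st(t)\|_{C^k}\lesssim\int_0^T\omega\dd\tau\le TM\,W_1(\mu_0^N,\mu_0),
\]
which is (ii).
\end{proof}

\end{document}
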